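\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Optimal depth of counting functions of convex planar polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

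\begin{abstract}
Bringmann, Kaszian, and Zhou gave the bound $N-3$ for the depth of the mock modular forms that count convex $N$-gons with fixed rational slopes. We show that these counting functions are polynomials in mock modular forms of depth at most $m$, where $m+2$ is the largest number of side directions in an open half-plane. For centrally symmetric directions, $m=\frac N2-2$. At generic torsion points neither $m$ nor $N-3$ can be lowered, except that the count of parallelograms is modular. We also prove that the count of simple non-convex polygons has no completion of Vign\'eras type.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The structure constants of the Fukaya category of an elliptic curve count planar polygons by area, and Polishchuk \cite{Po1,Po2} studied them as indefinite theta series. To describe these series, fix vectors $u_1,\dots,u_N\in\R^2$ pointing along the sides of a polygon, in counterclockwise order. The side lengths of closed chains with these directions, and their signed area, are given by
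\begin{equation}\label{eqVQ}
V:=\Big\{\lambda\in\R^N:\sum_k\lambda_ku_k=0\Big\},\qquad Q(\lambda):=\frac12\sum_{j<k}\det(u_j,u_k)\lambda_j\lambda_k .
\end{equation}
Let $B$ be the bilinear form with $B(\lambda,\lambda)=2Q(\lambda)$, and let $\theta_k$ be the angle from $u_{k-1}$ to $u_k$, so that $\sum_k\theta_k=2\pi$. The positivity and rationality conditions are
\begin{equation}\label{eqconditions}
\theta_k\in(0,\pi),\qquad u_k\in\Q^2\qquad(1\le k\le N).
\end{equation}
Let $L$ be a lattice in $V_\Q:=V\cap\Q^N$. By \cite[Lemma 2.10]{BKZ2}, this includes the setting of \cite{BKZ2} after a linear change of coordinates. For $\alpha,\beta\in V_\Q$ and $q:=e^{2\pi i\tau}$, where $\tau\in\H$ has imaginary part $v$, the \emph{counting function} is
\begin{equation}\label{eqcounting}
\Theta(\alpha,\beta;\tau):=\Theta_0+\sum_{\lambda\in L+\alpha,\ Q(\lambda)>0}\omega(\lambda)\,e^{2\pi iB(\lambda,\beta)}q^{Q(\lambda)} .
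\end{equation}
Here $\omega=1$ if all $\lambda_k>0$, $\omega=(-1)^{N-1}$ if all $\lambda_k<0$, and $\omega=0$ if both signs occur. A polygon with vanishing sides is weighted by a solid angle (Section \ref{secarea}), and $\Theta_0$ is an explicit constant (Proposition \ref{proplimit}). We say that $\alpha$ is \emph{off the walls} if no element of $L+\alpha$ has a vanishing coordinate. Then $\Theta_0=0$, and \eqref{eqcounting} is $q^{Q(\alpha)}e^{2\pi iB(\alpha,\beta)}$ times the counting function of \cite{BKZ2}, regularized or not, at the torsion point $\alpha\tau+\beta$.

Completions of indefinite theta series go back to Zwegers \cite{Zw} and were extended to all signatures in \cite{ABMP,FK,Na,WR}. We use the notion of depth due to Zagier and Zwegers, as in \cite{BKZ2,BN}, and treat $\overline\tau$ as an independent variable $w$ in the lower half-plane $\H^-$. Throughout,
\[
t:=-i(\tau-w),\qquad g^c(w):=\overline{g(\overline w)} .
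\]
Weights lie in $\frac12\Z$, and modularity refers to some subgroup of finite index in $\mathrm{Mp}_2(\Z)$. A \emph{shadow} is a holomorphic modular form that vanishes at $i\infty$ or has weight at most $\frac12$. This is exactly the condition for the coefficients in \eqref{eqdepth} to be integrable towards $w=-i\infty$.

\begin{definition}
Put $\wh\Mf^{-1}_k:=0$. For $d\ge0$, let $\wh\Mf_k^d$ consist of the holomorphic functions $F$ on $\H\times\H^-$ such that $F(\tau,\overline\tau)$ is modular of weight $k$ with at most exponential growth at the cusps, and
\begin{equation}\label{eqdepth}
\frac{\partial F}{\partial w}=\sum_jt^{\kappa_j-2}g_j^c(w)F_j
\end{equation}
for finitely many shadows $g_j$ of weight $\kappa_j$ and $F_j\in\wh\Mf^{d-1}_{k+\kappa_j-2}$. The holomorphic part $h(\tau):=\lim_{w\to-i\infty}F(\tau,w)$ is a \emph{mock modular form} of \emph{weight} $k$ and \emph{depth} at most $d$, with \emph{completion} $F$.
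\end{definition}

The main theorem of Bringmann, Kaszian, and Zhou \cite[Theorem 1.2]{BKZ2} states that a regularized counting function is a linear combination of mock modular forms of weight at most $\frac N2-1$ and depth at most $N-3$. Products of forms of small depth have large depth, so one would like to know which depth is really needed (compare the questions in \cite{MMR}). We answer this in terms of the integer $m$ defined by
\[
m+2:=\text{the largest number of the $u_k$ in an open half-plane bounded by a line through $0$}.
\]
One has $\lceil\frac N2\rceil-2\le m\le N-3$. The lower value is attained if the directions are centrally symmetric, and the upper value only if $\theta_k+\theta_{k+1}>\pi$ for some $k$.

\begin{theorem}\label{thmmain}
Assume \eqref{eqconditions}, let $\alpha,\beta\in V_\Q$, and write $\Theta=\Theta(\alpha,\beta;\cdot)$.
\begin{enumerate}
\item The function $\Theta$ is a mock modular form of weight $\frac N2-1$ and depth at most $N-3$, and its completion is unique.
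\item It is a polynomial in mock modular forms of depth at most $m$, with weakly holomorphic modular forms as coefficients. If $\alpha$ is off the walls, or if $\theta_k+\theta_{k+1}\ne\pi$ for all $k$, then these mock modular forms can be taken to be counting functions of convex polygons with at most $m+3$ sides.
\item Suppose that the polygons are neither triangles nor parallelograms. There are finitely many non-zero linear forms $\ell_i:L\to\Z$, independent of $\alpha$ and $\beta$, with the following property. If $\ell_i(\alpha)\notin\Z$ for all $i$, then $\Theta$ has depth exactly $N-3$, and $\Theta$ is transcendental over the field generated by all mock modular forms of depth less than $m$.
\end{enumerate}
\end{theorem}

For triangles and parallelograms $m=0$, and $\Theta$ is modular. Some $\alpha$ must be excluded in (3), since $\Theta(0,0;\tau)=0$ for even $N$. We do not determine the depth at the excluded points.

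\begin{example}
A hexagon with directions $\pm(1,0),\pm(1,1),\pm(0,1)$ is a triangle of size $n_0$ from which corners of sizes $n_1,n_2,n_3$ have been cut. Its area is $\frac12(n_0^2-n_1^2-n_2^2-n_3^2)$. Here $m=1$. The counting function generically has depth three, but the proof writes it as a cubic polynomial in counting functions of trapezoids. For octagons with directions $(\pm1,0),(0,\pm1),(\pm1,\pm1)$ we have $m=2$. Their counting function generically has depth five. It is a polynomial in counting functions of polygons with at most five sides, and quadrilaterals do not suffice.
\end{example}

Part (1) is close to known results. Funke and Kudla \cite{FK} obtained completions by integrating the Kudla--Millson form \cite{KM} over compact simplices, and Westerholt-Raum \cite{WR} treated cones with rational isotropic edges away from the poles. We follow the method of \cite{FK}, and we treat the cusps as Funke \cite{Fu} did in signature $(1,2)$. The main new statements are (2) and (3). The closest precedents for (2) are an identity of Bringmann, Rolen, and Zwegers \cite[Theorem 1.3]{BRZ} and the formulas of \cite{BKZ1}, which express the counts of special quadrilaterals and pentagons by Appell--Lerch sums. The reduction resembles Rudenko's halving of the depth of multiple polylogarithms \cite{Ru}, where the same hyperbolic polyhedra occur, although we do not use his results.

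Non-convex polygons were left open in \cite[Remark 3.1]{BKZ2}. For simple polygons we show that the construction of completions from Vign\'eras' equation \cite{Vi}, which is used in \cite{BKZ2}, cannot be extended. The precise definition is in Appendix \ref{secappendix}.

\begin{theorem}\label{thmnonconvex}
Let $\theta_1,\dots,\theta_N\in(-\pi,0)\cup(0,\pi)$ be the outer angles of a simple polygon. The kernel counting simple polygons with these angles has a Vign\'eras completion if and only if all $\theta_k$ are positive.
\end{theorem}

This is a statement about the kernel. It does not exclude mock modularity of a non-convex count at an individual torsion point.

Section \ref{secarea} splits the signed area along the corners of a polygon. Section \ref{secconvergence} proves convergence of the theta integral and identifies its holomorphic part. In Section \ref{sectools} we show that a mock modular form determines its completion, which yields derivations that measure depth. Section \ref{secmodularity} contains the proof of Theorem \ref{thmmain}, and Appendix \ref{secappendix} that of Theorem \ref{thmnonconvex}.

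\section{Signed area and corners of planar polygons}\label{secarea}

The geometry in this section is essentially that of Bavard and Ghys \cite{BG}.

\subsection{Removing sides}

A \emph{configuration} is a finite set $S\subset\Q^2\setminus\{0\}$ of vectors with distinct directions, in counterclockwise cyclic order. Define $(V_S,Q)$ by \eqref{eqVQ}. The area does not depend on the starting point, and $V_T$ is a quadratic subspace of $V_S$ for $T\subset S$. We need three kinds of configurations:
\begin{itemize}
\item $S$ is \emph{polygonal} if it lies in no closed half-plane;
\item $J$ is a \emph{corner} if $|J|\ge2$ and $J$ lies in an open half-plane;
\item $J$ is a \emph{strip} if $|J|\ge3$, $J$ lies in a closed half-plane, and $J$ contains two opposite directions.
\end{itemize}
A corner or a strip has two \emph{endpoints}, and its other elements are \emph{interior}.

An element $k$ of a configuration $S$ with $|S|\ge3$ is \emph{removable} if the angle from its predecessor $i$ through $k$ to its successor $j$ is less than $\pi$. For polygonal $S$, this means that $S\setminus k$ is polygonal. In a corner, or in a strip with at least four elements, the removable elements are the interior ones. For removable $k$, write $d_{ab}:=\det(a,b)$ and let $c_{S,k}\in V_S$ have the coordinates
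\begin{equation}\label{eqnormal}
(\lambda_i,\lambda_k,\lambda_j)=\Big(\frac1{d_{ik}},\,-\frac{d_{ij}}{d_{ik}d_{kj}},\,\frac1{d_{kj}}\Big),
\end{equation}
all others being zero. The signs are $(+,-,+)$, so the line $\R c_{S,k}$ determines $k$ and its two neighbours. On closed chains $B(\lambda',\lambda)=\sum_{a<b}d_{ab}\lambda_a'\lambda_b$. Starting the order at $i$, we obtain
\begin{equation}\label{eqdual}
B(c_{S,k},\lambda)=\lambda_k\qquad(\lambda\in V_S).
\end{equation}
In particular $Q(c_{S,k})<0$. Let $n_{S,k}$ be the positive multiple of $c_{S,k}$ with $B(n_{S,k},n_{S,k})=-1$. Then $V_S=V_{S\setminus k}\perp\R n_{S,k}$.

If $T\subset S$ are polygonal, the \emph{corners of $(S,T)$} are the arcs of $S$ between consecutive elements of $T$, endpoints included.

\begin{lemma}\label{lemcorners}
\begin{enumerate}
\item There is an orthogonal decomposition $V_S=V_T\oplus\bigoplus_JV_J$ over $\Q$, where $J$ runs through the corners of $(S,T)$.
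\item Let $J$ be a strip with exactly two interior elements $k,k'$. Then $B(n_{J,k},n_{J,k'})=1$, and $e_J:=n_{J,k}+n_{J,k'}$ is a non-zero vector supported on the endpoints of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, the $c_{J,k}$ with $k$ interior form a basis of $V_J$, as one sees from their supports.

(1) By \eqref{eqdual}, these vectors are orthogonal to $V_T$ and to the spaces of the other corners. Removing the interior elements one at a time shows that $V_J$ is negative definite. The dimensions add up.

(2) By \eqref{eqdual}, the line of vectors supported on the endpoints lies in the radical of $V_J$. The quotient is one-dimensional. In it, $n_{J,k}$ and $n_{J,k'}$ have norm $-1$ and positive inner product, so they are opposite.
\end{proof}

\subsection{The polyhedron of convex polygons}

Let $S$ be polygonal and $s:=|S|-3$. Then $V_S$ has signature $(1,s)$ (see \cite{BG} or \cite[Lemma 3.2]{BKZ2}). The support of a non-zero $\lambda$ with all $\lambda_k\ge0$ is either polygonal, and then $Q(\lambda)>0$, or a pair of opposite directions, and then $Q(\lambda)=0$. Hence
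\[
\Pi_S:=\{z\in V_S:B(z,z)=1,\ z_k\ge0\text{ for all }k\}
\]
is a polyhedron of finite volume in hyperbolic $s$-space. Its facets are the $\Pi_{S\setminus k}$ with $k$ removable, and they have outer unit normals $n_{S,k}$. Its cusps are rational and correspond to the pairs of opposite directions.

For $z\in\Pi_S$, let $\omega_S(z)$ be the proportion of unit tangent vectors at $z$ that point into $\Pi_S$, with $\omega_S(z):=1$ if $s=0$. Put $\omega_S(az):=\sgn(a)^s\omega_S(z)$ for $a\ne0$, and $\omega_S:=0$ elsewhere. This is the weight in \eqref{eqcounting}.

\section{Convergence of counting functions and theta integrals}\label{secconvergence}

For a real vector space $V$ with a rational structure, let $\calS(V)$ be the space of functions $V\to\C$ that are supported on a rational lattice and periodic under a sublattice of finite index. For rational decompositions, $\calS(V\oplus V')=\calS(V)\otimes\calS(V')$. In this section we fix a polygonal $S$ and write $V,\Pi,\omega$ without subscripts.

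\subsection{The kernel}

Define the monic Hermite polynomials $P_s$ by
\[
\phi_s(y):=(-2\pi)^{-s}\frac{d^s}{dy^s}e^{-\pi y^2}=P_s(y)e^{-\pi y^2}.
\]
For $x\in V$ and $z\in\Pi$, put $|x^\perp|^2:=B(x,z)^2-2Q(x)\ge0$ and $|x|_z^2:=B(x,z)^2+|x^\perp|^2$. The Kudla--Millson kernel in signature $(1,s)$ is
\[
K(x,z):=e^{2\pi Q(x)}\phi_s(B(x,z))=P_s(B(x,z))e^{-\pi|x^\perp|^2}.
\]
We write $dz$ for the hyperbolic volume. The next lemma does not use rationality.

\begin{lemma}\label{lemkernel}
\begin{enumerate}
\item The function $I(x):=\int_\Pi|P_s(B(x,z))|e^{-\frac\pi2|x^\perp|^2}dz$ is bounded on $V$.
\item If $Q(x)\ne0$, then $\int_\Pi K(\sqrt t\,x,z)\,dz\to\omega(x)$ as $t\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Suppose that $x=Rz_0$, where $R\ge1$ and $z_0$ lies in hyperbolic space. Use polar coordinates about $z_0$, with $r:=R\sinh\operatorname{dist}(z,z_0)=|x^\perp|$ and angular measure $d\sigma$. Then
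\begin{equation}\label{eqpolar}
P_s(B(x,z))\,dz=\frac{P_s\big(\sqrt{R^2+r^2}\big)}{R^{s-1}\sqrt{R^2+r^2}}\,r^{s-1}dr\,d\sigma .
\end{equation}
The fraction is $O((1+r)^s)$ uniformly in $R$, and it tends to $1$ as $R\to\infty$. Together with the parity of $P_s$, this gives (1) for $2Q(x)\ge1$ and (2) for $Q(x)>0$.

If $2Q(x)\le1$, then $B(x,z)^2\le1+|x^\perp|^2$, so the integrand of $I$ is bounded. This gives (1) for $s\ge2$, since $\operatorname{vol}(\Pi)<\infty$. For $s=1$, the derivative of the signed length of $x^\perp$ along the geodesic is $\pm B(x,z)$, which changes sign at most once. Thus $I(x)\le2\int_\R e^{-\pi r^2/2}dr$.

Finally, $|x^\perp|^2\ge\max(0,-2Q(x))$, so
\begin{equation}\label{eqgrowth}
\int_\Pi|K(\sqrt t\,x,z)|\,dz\le e^{\pi t\min(0,Q(x))}\sup I .
\end{equation}
This gives (2) for $Q(x)<0$.
\end{proof}

\subsection{Estimates at the cusps}

For $f\in\calS(V)$ define
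\begin{equation}\label{eqtheta}
\vartheta_S(f;z):=\sum_xf(x)e^{2\pi iwQ(x)}\phi_s\big(\sqrt t\,B(x,z)\big),\qquad
\wh\Theta_S(f;\tau,w):=\int_\Pi\vartheta_S(f;z)\,dz .
\end{equation}
The absolute value of a summand is at most a polynomial in $|x|_z$ times
\[
\exp\big(-\pi vB(x,z)^2-\pi|\operatorname{Im}w|\,|x^\perp|^2\big).
\]

Let $e$ span a cusp. Write $V=\R e\oplus\R e'\oplus W$ with rational summands, where $Q(e')=0$, $B(e,e')=1$, and $W=\{e,e'\}^\perp$. A neighbourhood of the cusp in $\Pi$ consists of the points
\[
z=\e\big(e'+\xi-Q(\xi)e\big)+\frac e{2\e},\qquad 0<\e\le\e_0,
\]
with $\xi$ in a compact polytope in $W$. Here $\e=B(z,e)$. For $x=ae+be'+x_W$ one computes
\[
|x|_z^2=2\e^2a'^2+\frac{b^2}{2\e^2}-2Q(x_W-b\xi),\qquad a':=a+B(x_W,\xi)-bQ(\xi).
\]
Now $2\e^2a'^2+\frac{b^2}{4\e^2}\ge|a'b|$, and the non-zero values of $b$ on $\supp f$ are bounded away from $0$. Fixing a norm on $V$, we find $\delta>0$ such that
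\begin{equation}\label{eqcuspbound}
|x|_z^2\ge\delta\big(\e^{-2}+\|x\|\big)-\delta^{-1}\qquad(x\in\supp f,\ B(x,e)\ne0).
\end{equation}

For $x\in e^\perp$ we sum along the line $x+\R e$, on which $Q$ is constant. Let
\[
\overline f(x):=\lim_{R\to\infty}\frac1R\sum_{0\le a<R}f(x+ae).
\]
If $\psi$ is a polynomial times $e^{-\pi y^2}$, then Poisson summation gives
\begin{equation}\label{eqpoisson}
\sum_af(x+ae)\,\psi\big(\sqrt t\,B(x+ae,z)\big)=\frac{\overline f(x)}{\sqrt t\,\e}\int_\R\psi(y)\,dy+O\big(e^{-\delta/\e^2}\big),
\end{equation}
uniformly in $x$ and $\xi$, and locally uniformly in $\operatorname{Re}t>0$. The remaining sum over the negative definite space $e^\perp/\R e$ converges because of the factor $e^{2\pi iwQ(x)}$.

Since $\int_\R\phi_s=0$ for $s\ge1$, it follows that $\vartheta_S(f;z)=O(e^{-\delta/\e^2})$ at every cusp. Thus $\wh\Theta_S(f)$ is holomorphic on $\H\times\H^-$ for every $f$.

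\subsection{The holomorphic part}

\begin{proposition}\label{proplimit}
As $t\to+\infty$, the function $\wh\Theta_S(f;\tau,\tau-it)$ tends to the absolutely convergent series
\[
\Theta_S(f;\tau):=\Theta_0+\sum_{Q(x)>0}f(x)\omega(x)q^{Q(x)} .
\]
Here $\Theta_0=f(0)\phi_s(0)\operatorname{vol}(\Pi)$ if $s\ne1$. If $s=1$, then $\Theta_0=\sum_e\int_0^\infty\sum_af(ae)\phi_1(ay)\frac{dy}y$, where $e$ runs through the cusps.
\end{proposition}

\begin{proof}
The case $s=0$ is clear, so let $s\ge1$. Split $\Pi$ into a compact part and cusp neighbourhoods. Call $(x,z)$ \emph{exceptional} if $z$ lies in the neighbourhood of a cusp $e$ and $x\in e^\perp$.

The summand in \eqref{eqtheta} equals $f(x)q^{Q(x)}K(\sqrt t\,x,z)$. For $t\ge4v$,
\[
\big|q^{Q(x)}K(\sqrt t\,x,z)\big|\le e^{-\pi v|x|_z^2}\,\big|P_s(\sqrt t\,B(x,z))\big|\,e^{-\frac\pi2t|x^\perp|^2}.
\]
By \eqref{eqcuspbound} and Lemma \ref{lemkernel} (1), the integral over the non-exceptional $z$ is $O(e^{-\delta'\|x\|})$, uniformly in $t$. We may therefore take the limit term by term. If $Q(x)>0$, no $z$ is exceptional, and the limit is $f(x)\omega(x)q^{Q(x)}$. If $Q(x)\le0$ and $x\ne0$, then $|x^\perp|^2\ge\frac12|x|_z^2$ has a positive lower bound on the non-exceptional set, so the limit is $0$. The vector $x=0$ contributes $f(0)\phi_s(0)$ times the volume of the compact part.

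Now consider the exceptional pairs. For real $t$, the left-hand side of \eqref{eqpoisson} with $\psi=\phi_s$ is bounded in all variables. Indeed, $\int_\R\phi_s=0$, so the sum of $\phi_s$ over an arithmetic progression is bounded by its total variation. Let $s\ge2$. The cusp has finite volume, so the non-zero classes in $e^\perp/\R e$ contribute $o(1)$. The sum over $\R e$ tends boundedly to $f(0)\phi_s(0)$. If $s=1$, then $e^\perp=\R e$ and $dz=d\e/\e$, and we substitute $y=\sqrt t\,\e$. The resulting integral converges at $0$ by \eqref{eqpoisson}, and at $\infty$ because $\phi_1(0)=0$.
\end{proof}

The function \eqref{eqcounting} is $\Theta_S(f)$ for
\begin{equation}\label{eqf}
S=\{u_1,\dots,u_N\},\qquad f(x)=\mathbf 1_{L+\alpha}(x)e^{2\pi iB(x,\beta)}.
\end{equation}
Conversely, every $\Theta_S(f)$ is a linear combination of counting functions.

\section{Tools for mock modular forms of higher depth}\label{sectools}

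A lower bound for the depth of a $q$-series has to take all of its completions into account. We show that there is only one. Let $\Mf$ be the span of all mock modular forms. By the Leibniz rule it is a subring of the holomorphic functions on $\H$. Let $\mathfrak G$ be the direct sum over all weights of the spaces $\{g^c:g\text{ a shadow}\}$.

\subsection{Uniqueness of completions}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\ne0$, put $\rho:=-\frac dc$. Integrals from $-i\infty$ to $\rho$ are taken along the vertical line.

\begin{lemma}\label{lemcocycle}
Let $g$ be a shadow of weight $\kappa$ for $\Gamma$. Suppose that there is a constant $C$ such that
\[
\int_{-i\infty}^\rho(-i(\sigma-w))^{\kappa-2}g^c(w)\,dw=C\big((c\sigma+d)^{\kappa-2}-1\big)
\]
for all $\sigma\in\H$ and all $\gamma\in\Gamma$ with $c\ne0$. Then $g=0$.
\end{lemma}

\begin{proof}
The cusp $\rho$ is $\Gamma$-equivalent to $\infty$. So as $y\to0$, the function $G(y):=g^c(\rho-iy)$ is exponentially small or $O(y^{-1/2})$, and the integral converges.

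If $\kappa\in\Z_{\ge2}$, the hypothesis says that an Eichler integral of $g$ is modular of weight $2-\kappa\le0$. It has polynomial growth, so it is constant, and $g=0$.

Otherwise put $\zeta:=-i(\sigma-\rho)$ and differentiate sufficiently often in $\zeta$. For some $\nu>1$ this gives $\int_0^\infty(\zeta+y)^{-\nu}G(y)\,dy=C'\zeta^{-\nu}$. Insert $\Gamma(\nu)\zeta^{-\nu}=\int_0^\infty r^{\nu-1}e^{-\zeta r}dr$ on both sides. By uniqueness of Laplace transforms, $\int_0^\infty e^{-ry}G(y)\,dy=C'$ for all $r>0$. Letting $r\to\infty$ gives $C'=0$, and hence $G=0$.
\end{proof}

\begin{theorem}\label{thmunique}
A mock modular form determines its completion, and non-zero mock modular forms of distinct weights are linearly independent. If $h$ and $h_j$ are the holomorphic parts of $F$ and $F_j$ in \eqref{eqdepth}, then
\[
\partial h:=\sum_jg_j^c\otimes h_j
\]
defines a derivation $\partial:\Mf\to\mathfrak G\otimes\Mf$.
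\end{theorem}

\begin{proof}
Take finitely many completions and apply \eqref{eqdepth} repeatedly. Let $E=\bigoplus_kE_k$ be the vector space with one basis vector for each occurrence of a completion in this process, graded by weight. Let $g_1,g_2,\dots$ be a homogeneous basis for the span of the shadows that occur, and let $\Gamma$ be a common modular group. We obtain a linear map $x\mapsto F_x$ on $E$, and endomorphisms $A_j$ of degree $\kappa_j-2$, such that
\[
\partial_wF_x=F_{\Omega x},\qquad \Omega:=\sum_jt^{\kappa_j-2}g_j^c(w)A_j .
\]
All sufficiently long products of the $A_j$ vanish. Let $h_x$ be the holomorphic part of $F_x$. Then
\begin{equation}\label{eqtransport}
F_x(\tau,w)=h_{U(\tau,w)x}(\tau),
\end{equation}
where $U$ is the finite sum of iterated integrals determined by $\partial_wU=U\Omega$ and $U(\tau,-i\infty)=1$.

It suffices to prove that $E':=\{x:h_x=0\}$ is graded and stable under all $A_j$. Indeed, \eqref{eqtransport} then gives $F_x=0$ for $x\in E'$. Applying this to a linear relation, or to the difference of two presentations of $h$, gives all the assertions; the Leibniz rule for $\partial$ follows from that for $\partial_w$.

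Let $D(y)$ act on $E_k$ by $y^{2k}$. For $\gamma\in\Gamma$ with $c\ne0$, put
\[
A_\gamma(\sigma):=U(\sigma,\rho)D\big(\sqrt{c\sigma+d}\big).
\]
The coefficients of $\Omega$ are absolutely integrable from $-i\infty$ to $\rho$. So $A_\gamma$ extends holomorphically to $\C\setminus(\rho-i[0,\infty))$, with polynomial growth in $\operatorname{Re}\sigma\ge\rho+1$. Letting $w\to\rho$ in the transformation laws gives
\[
h_x(\gamma\tau)=h_{A_\gamma(\tau)x}(\tau).
\]
All $h_x$ have a common period $M$. Thus for $x\in E'$ and fixed $\tau$, the function $\sigma\mapsto h_{A_\gamma(\sigma)x}(\tau)$ vanishes on $\tau+M\Z$. By Carlson's theorem, a holomorphic function of polynomial growth in a right half-plane with these zeros is identically zero. Hence $E'$ is stable under $A_\gamma(\sigma)$ for all $\sigma\in\H$.

Let $\mathfrak n$ be the nilpotent Lie algebra generated by the $A_j$, and let $\calU:=\exp\mathfrak n$. The algebraic group $\calU\rtimes\C^\times$ acts on $E$, the second factor through $D$. Let $H$ be the stabilizer of $E'$. It contains the elements $(U(\sigma,\rho),\sqrt{c\sigma+d})$, so it maps onto $\C^\times$. Therefore the image of $H\cap\calU$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$ is a graded subspace.

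Suppose that this subspace is proper. Then it is killed by a linear form $\ell\ne0$ on $\mathfrak n/[\mathfrak n,\mathfrak n]$ that is supported in a single degree $\kappa-2$. The image of $H$ under $(U,y)\mapsto(\ell(\log U),y)$ is then the graph of a regular function $b$ on $\C^\times$ with
\[
b(yy')=b(y)+y^{2\kappa-4}b(y').
\]
This forces $b(y)=C(y^{2\kappa-4}-1)$ for some $C$. For $\kappa\ne2$ this follows by exchanging $y$ and $y'$, and for $\kappa=2$ every algebraic homomorphism $\C^\times\to\C$ is trivial. On the other hand, $\ell(\log U(\sigma,\rho))=\int_{-i\infty}^\rho\ell(\Omega)\,dw$. So $g^c:=\sum_j\ell(A_j)g_j^c\ne0$ contradicts Lemma \ref{lemcocycle}.

Thus $H\cap\calU$ maps onto the abelianization of the nilpotent group $\calU$. It follows that $H\supset\calU$, and then $H=\calU\rtimes\C^\times$. This is what we needed.
\end{proof}

\subsection{Derivations that measure depth}

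For $a>0$, let $X_ah\in\Mf$ be $\frac2{ia}$ times the coefficient of $e^{-\pi ia^2w}$ in the part of $\partial h$ with shadows of weight $\frac32$. Let $Yh\in\mathfrak G\otimes\Mf$ be the part of $\partial h$ with shadows of all other weights. The $X_a$ and $Y$ are derivations.

A modular form is determined by its Fourier coefficients. So Theorem \ref{thmunique} shows that $h$ has depth at most $d$ if and only if all $X_ah$ and all coefficients of $Yh$ have depth at most $d-1$. In particular, a mock modular form killed by $Y$ and all $X_a$ is a weakly holomorphic modular form.

\section{Modularity and depth of counting functions of convex planar polygons}\label{secmodularity}

\subsection{Modularity}

For a configuration $S$, a removable $k\in S$, and $a>0$, define
\[
R_k^a:\calS(V_S)\to\calS(V_{S\setminus k}),\qquad (R^a_kf)(x):=f(x-an_{S,k})-f(x+an_{S,k}).
\]
This map is zero unless $an_{S,k}$ is rational. For a family of linear maps $\Phi_S:\calS(V_S)\to\Mf$, we consider the equation
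\begin{equation}\label{eqremoval}
X_a\Phi_S(f)=\sum_{k\in S\text{ removable}}\Phi_{S\setminus k}(R_k^af)\qquad(a>0).
\end{equation}
For a strip $J$ with four elements and $f\in\calS(V_J)$, form the mean $\overline f$ with $e=e_J$, and put
\[
y_J(f):=-\frac i{4\pi}\sum_{x\in V_J/\R e_J}\overline f(x)e^{2\pi iwQ(x)}\in\mathfrak G .
\]
This is a unary theta function of weight $\frac12$.

\begin{proposition}\label{propanomaly}
Let $S$ be polygonal. Then $\Theta_S(f)$ is a mock modular form of weight $\frac{|S|}2-1$ and depth at most $|S|-3$, with completion $\wh\Theta_S(f)$. The family $\Theta_S$ satisfies \eqref{eqremoval}. We have $Y\Theta_S=0$ if $|S|\ne5$, and for $|S|=5$,
\[
Y\Theta_S(f)=\sum_{J\subset S\text{ a strip},\ |J|=4}y_J(f|_{V_J})\otimes1 .
\]
\end{proposition}

\begin{proof}
For $w=\overline\tau$, the series $\vartheta_S(f;z)$ is $(2v)^{s/2}$ times the Siegel theta function of signature $(1,s)$ attached to the polynomial $B(x,z)^s$ of degree $(s,0)$. By \cite[Theorem 4.1]{Bo}, the latter has weight $(s+\frac12,\frac s2)$ for a Weil representation, which has finite image and does not depend on $z$. Hence $\wh\Theta_S(f)$ is modular of weight $\frac{s+1}2$, and its transform by any element of $\mathrm{Mp}_2(\Z)$ is of the form $\wh\Theta_S(f')$. For $s=0$ it is a unary theta function. Let $s\ge1$.

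On hyperbolic space, $y:=\sqrt t\,B(x,z)$ satisfies $\langle\nabla y,\nabla y\rangle=y^2-2tQ(x)$ and $\operatorname{div}\nabla y=sy$. Moreover $\phi_{s-1}'=-2\pi\phi_s$ and $\phi_s'=-2\pi y\phi_s+s\phi_{s-1}$. For fixed $\tau$ we obtain
\[
2t\frac{\partial}{\partial t}\Big(e^{2\pi iwQ(x)}\phi_s(y)\Big)
=e^{2\pi iwQ(x)}\big(4\pi tQ(x)\phi_s(y)+y\phi_s'(y)\big)
=e^{2\pi iwQ(x)}\operatorname{div}\big(\phi_{s-1}(y)\nabla y\big).
\]
Sum this against $f$, and apply the divergence theorem to $\Pi_S$, truncated at each cusp by the horosphere $B(z,e)=\e$.

On the facet $\Pi_{S\setminus k}$, write $x=x'-an_{S,k}$ with $x'\in V_{S\setminus k}$. The outer normal derivative of $y$ is $\sqrt t\,a$. As $\e\to0$, the flux through the facet therefore tends to
\[
\sqrt t\sum_{a>0}ae^{-\pi ia^2w}\,\wh\Theta_{S\setminus k}(R_k^af).
\]

On a horosphere, the terms with $B(x,e)\ne0$ are negligible by \eqref{eqcuspbound}. The outer unit normal is $\e^{-1}e-z$, so for $x\in e^\perp$ the normal derivative of $y$ is $-y$. We apply \eqref{eqpoisson} with $\psi(y)=-y\phi_{s-1}(y)$. The integral of $\psi$ is $0$ for $s\ne2$, and $-\frac1{2\pi}$ for $s=2$. If $s=2$, the cusps correspond to the strips $J\subset S$ with four elements, and $e_J^\perp=V_J$. Take $e=e_J=n_{J,k}+n_{J,k'}$. Along the horocyclic segment, $B(z,n_{J,k})$ runs from $0$ to $\e$ with unit speed, so the segment has length $\e$. Since $\partial_w=i\partial_t$, we conclude that
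\[
\partial_w\wh\Theta_S(f)=\frac i2t^{-\frac12}\sum_k\sum_{a>0}ae^{-\pi ia^2w}\,\wh\Theta_{S\setminus k}(R_k^af)+\delta_{s,2}\,t^{-\frac32}\sum_Jy_J(f|_{V_J}).
\]

For each $k$, write $f$ as a finite sum of products on $V_{S\setminus k}\oplus\R n_{S,k}$. This brings the first term into the form \eqref{eqdepth}, with unary theta functions of weight $\frac32$ as shadows. By Proposition \ref{proplimit} and induction, integrating from $-i\infty$ shows that $\wh\Theta_S(f;\tau,\overline\tau)$ is bounded as $v\to\infty$. The same then holds at all cusps. All claims follow.
\end{proof}

\subsection{Reduction of the depth}

We now solve \eqref{eqremoval} separately for each corner. The construction is reminiscent of the homotopies of $A_\infty$-structures in \cite{Po2}.

\begin{theorem}\label{thmreduction}
There are linear maps $G_T$, $\mu_J$, and $Z_J$ with values in $\Mf$, defined on $\calS(V_T)$ for polygonal $T$, on $\calS(V_J)$ for corners $J$, and on $\calS(V_J)$ for strips $J$, respectively, with the following properties.
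\begin{enumerate}
\item The values of $G_T$ are weakly holomorphic modular forms of weight $\frac{|T|}2-1$.
\item The $\mu_J$ satisfy \eqref{eqremoval} and $Y\mu_J=0$. If $|J|=2$, then $\mu_J(f)=f(0)$.
\item The $Z_J$ satisfy \eqref{eqremoval}. They are invariant under translation of $f$ by rational vectors supported on the endpoints of $J$. We have $Z_J=0$ for $|J|=3$, $YZ_J=y_J\otimes1$ for $|J|=4$, and $YZ_J=0$ for $|J|>4$.
\item The values of $\mu_J$ and $Z_J$ are polynomials in functions $\Theta_{S'}(f')$ with $|S'|\le|J|+1$, with weakly holomorphic modular coefficients.
\item For every polygonal $S$,
\begin{equation}\label{eqdecomposition}
\Theta_S(f)=\sum_{T\subset S\text{ polygonal}}\Big(G_T\otimes\bigotimes_{J\text{ a corner of }(S,T)}\mu_J\Big)(f)\ +\sum_{\substack{J\subset S\text{ a strip}\\|S\setminus J|=1}}Z_J(f|_{V_J}).
\end{equation}
\end{enumerate}
\end{theorem}

The tensor products refer to Lemma \ref{lemcorners} (1), and the values are multiplied in $\Mf$.

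\begin{proof}
Denote the term for $T$ in \eqref{eqdecomposition} by $\Psi_{S,T}(f)$, with $\Psi_{S,T}:=0$ if $T\not\subset S$. Denote the last sum by $Z_S^*(f)$. We first make two observations, valid whenever the maps involved have been constructed.

\emph{(a) For fixed $T$, the $\Psi_{S,T}$ satisfy \eqref{eqremoval} and are killed by $Y$.} The elements of $S\setminus T$ are the interior elements $k$ of the corners $J$, and $n_{S,k}=n_{J,k}$. So this is the Leibniz rule.

\emph{(b) The $Z_S^*$ satisfy \eqref{eqremoval}, and $YZ_S^*=Y\Theta_S$.} The second claim follows from (3) and Proposition \ref{propanomaly}. The right-hand side of \eqref{eqremoval} is a sum over pairs $(k,J')$, where $J'$ is a strip, $S=J'\sqcup\{k,b\}$, and $J'\cup\{b\}$ is polygonal. The pairs for which $J'\cup\{k\}$ is a strip add up to $X_aZ_S^*(f)$.

For any other pair, $k$ and $b$ lie on the same side of the line through the endpoints of $J'$. Then the pair $(b,J')$ also occurs, and $k,b$ form a strip with these endpoints. Put $n:=n_{S,k}$. By Lemma \ref{lemcorners} (2), $n_{S,b}=e-n$ with $e$ supported on the endpoints. Since $B(n,n_{S,b})=1$, the vector $an$ is rational if and only if $an_{S,b}$ is. If neither is, both terms vanish. Otherwise $ae$ is rational, and for $x\in V_{J'}$,
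\[
(R_k^af+R_b^af)(x)=\big(f(x-an)-f(x+ae-an)\big)+\big(f(x-ae+an)-f(x+an)\big).
\]
This function is killed by the translation invariant map $Z_{J'}$, which proves (b).

We now use induction on $r\ge3$. At stage $r$ we construct $Z_J$ and $\mu_J$ for $|J|=r-1$, and then $G_S$ for $|S|=r$. For $r=3$ we take $G_S:=\Theta_S$. Let $r\ge4$. By Proposition \ref{propanomaly} and the induction hypothesis, every polygonal $S$ with $r$ elements satisfies
\begin{equation}\label{eqinduction}
X_a\Theta_S(f)=\sum_k\Big(Z^*_{S\setminus k}+\sum_{T\subsetneq S}\Psi_{S\setminus k,T}\Big)(R_k^af).
\end{equation}

\emph{Strips.} Let $|J|=r-1$. If $r=4$, put $Z_J:=0$. Otherwise choose $b\in\Q^2$ such that $-b$ lies strictly between two consecutive interior elements of $J$, and let $S:=J\cup\{b\}$. The endpoints of $J$ are the only opposite pair in $S$. Any $r-1$ elements of $S$ contain this pair or a polygonal triple, so they do not form a corner. Therefore
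\[
\Phi:=\Theta_S-\sum_{T\subsetneq S}\Psi_{S,T}
\]
is already defined. By (a) and \eqref{eqinduction},
\[
X_a\Phi(f)=\sum_{k\text{ interior in }J}Z_{J\setminus k}\big(R^a_k(f|_{V_J})\big),\qquad Y\Phi(f)=\delta_{r,5}\,y_J(f|_{V_J})\otimes1 .
\]
Let $\overline\calS$ be the largest quotient of $\calS(V_J)$ on which the translations in (3) act trivially. The right-hand sides depend only on the image of $f$ under the surjection $\calS(V_S)\to\overline\calS$. We define $Z_J$ on $\overline\calS$ as the composition of $\Phi$ with a linear section of this surjection. Then (3) holds.

\emph{Corners.} Let $|J|=r-1$. Choose an interior element $k_0$ of $J$ and put $S:=J\cup\{-k_0\}$. Let $T_0$ be the polygonal triple formed by $-k_0$ and the endpoints of $J$. A corner in $S$ with $r-1$ elements must omit $k_0$ or $-k_0$, and it cannot contain $T_0$. So it is $J$, and it belongs only to the pair $(S,T_0)$. Therefore
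\[
\Phi:=\Theta_S-Z_S^*-\sum_{T\ne S,T_0}\Psi_{S,T}
\]
is already defined. By (a), (b), and \eqref{eqinduction}, we have $Y\Phi=0$ and
\[
X_a\Phi(f_0\otimes f)=\Theta_{T_0}(f_0)\sum_{k\text{ interior in }J}\mu_{J\setminus k}(R_k^af)\qquad\big(f_0\in\calS(V_{T_0}),\ f\in\calS(V_J)\big).
\]
The space $V_{T_0}$ is a positive rational line, and $\eta(\tau)=\frac12\sum_{n\in\Z}\left(\frac{12}n\right)q^{n^2/24}$. So we can choose $f_0$ with $\Theta_{T_0}(f_0)=\eta(\varrho\tau)$ for some rational $\varrho>0$. This function has no zeros on $\H$, and $\mu_J(f):=\Phi(f_0\otimes f)/\eta(\varrho\tau)$ satisfies (2).

\emph{Polygons.} For $|S|=r$, put
\[
G_S:=\Theta_S-Z_S^*-\sum_{T\subsetneq S}\Psi_{S,T}.
\]
Then (5) holds. By (a), (b), and \eqref{eqinduction}, the values of $G_S$ are killed by $Y$ and all $X_a$. All formulas above are homogeneous if $\mu_J$ and $Z_J$ are given the weights $\frac{|J|}2-1$ and $\frac{|J|-1}2$. This proves (1). Property (4) follows from the construction by induction.
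\end{proof}

\subsection{Sharpness}

Let $S$ and $f$ be as in \eqref{eqf}, and let $s=N-3$. A \emph{flag} is a chain of polygonal sets $S=S_0\supset\dots\supset S_s$ with $S_j=S_{j-1}\setminus k_j$. Its \emph{frame} is the orthonormal basis consisting of the point $n_0$ of $\Pi_{S_s}$ and the vectors $n_j:=n_{S_{j-1},k_j}$. By \eqref{eqnormal}, the lines $\R n_1,\dots,\R n_j$ determine $S_1,\dots,S_j$. Iterating \eqref{eqremoval} shows that, for $a_0,\dots,a_s>0$, the coefficient of $q^{a_0^2/2}$ in $X_{a_s}\cdots X_{a_1}\Theta_S(f)$ is
\begin{equation}\label{eqsymbol}
\sum_{\text{flags}}\ \sum_{\epsilon\in\{\pm1\}^{s+1}}\epsilon_1\cdots\epsilon_s\,f\Big(-\sum_{j=0}^s\epsilon_ja_jn_j\Big).
\end{equation}

\begin{proposition}\label{propsharp}
Suppose that $S$ is neither a triangle nor a parallelogram. There are finitely many non-zero linear forms $\ell_i:L\to\Z$ with the following property. If $\ell_i(\alpha)\notin\Z$ for all $i$, then there exist $a_1,\dots,a_s>0$ such that
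\[
X_{a_s}\cdots X_{a_{m+1}}\mathcal D\,\Theta_S(f)\ne0,\qquad \mathcal D:=[X_{a_m},[\dots,[X_{a_2},X_{a_1}]\dots]].
\]
\end{proposition}

\begin{proof}
\emph{Choice of a flag.} In a polygonal set, the sums $\theta_k+\theta_{k+1}$ add up to $4\pi$. So there is a removable element unless the set is a triangle or a parallelogram. In particular $m\ge1$. A parallelogram together with any further direction contains a triangle. Hence every polygonal set other than a parallelogram contains a triangle.

Relabel $S$ cyclically so that $u_0,\dots,u_{m+1}$ lie in an open half-plane. Then $T:=S\setminus\{u_1,\dots,u_m\}$ is polygonal. If $T$ is a parallelogram, then $u_{m+2}$ is opposite to $u_0$. In that case we use $u_1,\dots,u_{m+2}$ instead, and the new $T$ is not a parallelogram. We can therefore fix a flag that begins by removing $u_1,\dots,u_m$ in this order. For $1\le i\le m$, its frame vector $n_i$ is supported on $u_0,u_i,u_{i+1}$.

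\emph{Choice of a vector.} Let $\mathcal G$ be the finite set of isometries $g\ne1$ that map this frame to the frame of some flag, up to order and signs. For rational $g\in\mathcal G$, choose a linear form $\ell'$ that is integral on $L+(g-1)L$ and satisfies $\ell_g:=\ell'\circ(g-1)\ne0$. We take these $\ell_g$ as the $\ell_i$. If $x$ and $gx$ both lie in $L+\alpha$, then $(g-1)\alpha\in L+(g-1)L$, and so $\ell_g(\alpha)\in\Z$. This is excluded by hypothesis.

For irrational $g$, the set of $x\in V_\Q$ with $gx\in V_\Q$ is a proper subspace. Finitely many proper subspaces do not cover $L+\alpha$. So there exists
\[
x=-\sum_{j=0}^s\epsilon_ja_jn_j\in L+\alpha\qquad(a_j>0,\ \epsilon_j=\pm1)
\]
such that $f(gx)=0$ for all $g\in\mathcal G$.

\emph{The coefficient.} Let $\pi$ be a permutation of $\{1,\dots,m\}$, extended by the identity. Consider the coefficient of $q^{a_0^2/2}$ in $X_{a_{\pi(s)}}\cdots X_{a_{\pi(1)}}\Theta_S(f)$. By \eqref{eqsymbol}, a flag with frame $(n_j')$ and signs $\epsilon'$ contributes $\pm f(gx)$, where
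\[
g\big(\epsilon_{\pi(j)}n_{\pi(j)}\big)=\epsilon_j'n_j'.
\]
Only terms with $g=1$ survive. For $\pi=\mathrm{id}$ there is exactly one, and the coefficient is $\pm f(x)\ne0$.

For $\pi\ne\mathrm{id}$ there is none. Indeed, suppose that $g=1$, and let $j$ be minimal with $i:=\pi(j)\ne j$. Then $j<i\le m$, and the two flags share $S_{j-1}$. Now $n_j'=\pm n_i$ forces the neighbours of $u_i$ in $S_{j-1}$ to be $u_0$ and $u_{i+1}$. But its predecessor there is $u_{i-1}$.

The word with $\pi=\mathrm{id}$ has coefficient $1$ in the formal expansion of $\mathcal D$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
(1) This follows from Proposition \ref{propanomaly} and Theorem \ref{thmunique}.

(2) We use \eqref{eqdecomposition}. By Theorem \ref{thmreduction} (2), (3) and induction, $\mu_J$ has depth at most $|J|-2$ and $Z_J$ has depth at most $|J|-3$. A corner in $S$ has at most $m+2$ elements. A strip becomes a corner if one endpoint is deleted, so it has at most $m+3$ elements. This gives the first claim.

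The last sum in \eqref{eqdecomposition} runs over the sides $k$ with $\theta_k+\theta_{k+1}=\pi$, and it involves only the restrictions of $f$ to the corresponding walls $\lambda_k=0$. So it vanishes under either additional hypothesis. The second claim now follows from Theorem \ref{thmreduction} (4).

(3) By Proposition \ref{propsharp}, some product of $N-3$ operators $X_a$ does not kill $\Theta$. So the depth is exactly $N-3$. The commutator $\mathcal D$ is a derivation of the integral domain $\Mf$, and it kills all forms of depth less than $m$. Its extension to the field of fractions therefore kills every element that is algebraic over the field they generate. Since $\mathcal D\Theta\ne0$, the function $\Theta$ is not such an element.
\end{proof}

\begin{remark}
The kernel $p_C$ of \cite{BKZ2} gives a polygon with $j$ vanishing sides the weight $2^{-j}$ instead of a solid angle. On $\{Q>0\}$ it is a linear combination of the $\omega_T$ with $|S\setminus T|$ even, so its series is also a polynomial in forms of depth at most $m$.

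To see this, regard the weights of non-negative $\lambda$ as functions of the support $U$ of $\lambda$, a polygonal subset of $S$. The $\omega_T$ form a triangular basis of these functions. Consider the operator that sends $p$ to $U\mapsto\sum_{U\subset U'\subset S}(-1)^{|S\setminus U'|}p(U')$. It fixes $2^{-|S\setminus U|}$. By inclusion--exclusion, and since opposite cones have equal solid angles, it multiplies $\omega_T$ by $(-1)^{|S\setminus T|}$. So only even $|S\setminus T|$ occur, and for these the signs at $-\lambda$ agree as well.

We make no claim for other weights on the walls. For $N=4$, replacing the weight $\frac12$ on a non-isotropic wall by $0$ or $1$ adds a unary false theta series.
\end{remark}

\appendix
\section{Non-convex polygons with fixed angles}\label{secappendix}

Let $u_1,\dots,u_N\in\R^2$ be the side directions of a simple polygon with outer angles $\theta_k\in(-\pi,0)\cup(0,\pi)$, and define $V$ and $Q$ by \eqref{eqVQ}. The identity \eqref{eqdual} still holds for all $k$, so $Q$ is non-degenerate. Let $\calC$ be the set of $\lambda\in V$ with positive entries that give simple polygons, and put
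\[
\chi:=\mathbf 1_{\calC}+(-1)^{N-1}\mathbf 1_{-\calC}.
\]
Let $\mathcal E$ be the Euler operator and $\Delta$ the Laplacian of $B$.

\begin{definition}
A \emph{Vign\'eras completion} of $\chi$ is a locally bounded measurable function $p$ on $V$ such that, for some $\nu\in\Z$ and $C>0$, the following hold.
\begin{enumerate}
\item We have $(\mathcal E-\frac1{2\pi}\Delta)p=\nu p$ in the sense of distributions.
\item The functions $p_t(x):=t^{-\nu/2}p(\sqrt t\,x)$ tend to $\chi$ almost everywhere as $t\to\infty$, and $|p_t(x)|\le C(1+\|x\|)^Ce^{\pi Q(x)}$ for all large $t$.
\end{enumerate}
\end{definition}

The bound in (2) only asks that the terms $p_t(x)q^{Q(x)}$ at $v=\frac12$ grow at most polynomially, uniformly in $t$.

\begin{proof}[Proof of Theorem \ref{thmnonconvex}]
In the convex case, take $p(x):=\int_\Pi K(x,z)\,dz$ and $\nu=0$. The factors $P_s(B(x,z))$ and $e^{-\pi|x^\perp|^2}$ of $K$ depend on orthogonal variables, and they have eigenvalues $s$ and $-s$ under $\mathcal E-\frac1{2\pi}\Delta$. This gives (1). Lemma \ref{lemkernel} and \eqref{eqgrowth} give (2).

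Now suppose that some $\theta_k$ is negative and that $p$ exists.

\emph{The space $V$ contains a positive definite plane.} Take $\lambda\in\calC$, and prolong a side beyond a concave vertex until it meets the boundary. This cuts the polygon into two simple polygons. Their signed side lengths $\lambda',\lambda''$ lie in $V$ and satisfy $\lambda'+\lambda''=\lambda$. Their areas are positive and add up to $Q(\lambda)$, so $B(\lambda',\lambda'')=0$.

\emph{Fibre integrals of $\chi$ are polynomials.} Let $V=V_+\perp V_-$ be any splitting into positive and negative definite subspaces, with projection $\operatorname{pr}:V\to V_+$. Write $\operatorname{pr}_*$ for integration along $V_-$, and put $\nu':=\nu+\dim V_-$. By (2), $p$ has Gaussian decay along $V_-$, and $P:=\operatorname{pr}_*p$ lies in $L^2(V_+,e^{-2\pi Q})$. By (1) and integration by parts, $(\mathcal E-\frac1{2\pi}\Delta)P=\nu'P$ on $V_+$. So $P$ is orthogonal to all Hermite polynomials of degree other than $\nu'$, and hence is a polynomial. The polynomials $\operatorname{pr}_*p_t=t^{-\nu'/2}P(\sqrt t\,\cdot)$ have bounded degree, and by dominated convergence they tend locally in $L^1$ to $\operatorname{pr}_*\chi$. Thus $\operatorname{pr}_*\chi$ is a polynomial.

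\emph{A derivative of $\chi$ is supported on finitely many lines.} A polygon can only cease to be simple when a side shrinks to a point or a vertex meets a side not incident with it. The vertex at the start of side $i$ lies on the line of side $j$ if $\sum_{j<l<i}\det(u_j,u_l)\lambda_l=0$, where the indices are read cyclically. For $i\ne j,j+1$, the coefficients of this form vanish at $j-1$ and $j$, but not at $j+1$. So the form is non-zero on $V$. Hence $\chi$ is constant on the chambers of a finite arrangement of hyperplanes through $0$.

The closed convex hull of $\calC$ is a pointed polyhedral cone. Let $e$ span one of its extreme rays. For each flat of the arrangement of dimension at least two, including $V$, choose a vector in it outside $\R e$. Let $D$ be the product of the derivatives along these vectors. Near any point, $\chi$ is invariant along the smallest flat through that point. So the distribution $D\chi$ is supported on finitely many lines.

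Near $e$, the function $\chi$ is the pullback of the indicator function of a non-empty open cone in $V/\R e$, which is contained in a pointed cone. The Laplace transform of this indicator function is non-zero, and so is the symbol of $D$ on $(V/\R e)^*$. Therefore, near $e$, the distribution $D\chi$ is the pullback of $R(\partial)\delta_0$ for a non-zero polynomial $R$ on $(V/\R e)^*$.

\emph{Conclusion.} We choose $V_-$ so that two conditions hold. First, $\operatorname{pr}(e)$ does not lie on the image of any other line in the support of $D\chi$. Second, $R$ does not vanish identically on the annihilator of $V_-+\R e$. Since $\dim V_+\ge2$, both conditions hold on a non-empty Zariski open subset of the Grassmannian, and this subset contains negative definite subspaces.

The map $\operatorname{pr}$ is proper on $\supp\chi\subset\{Q\ge0\}$. So $\operatorname{pr}_*(D\chi)$ is a derivative of $\operatorname{pr}_*\chi$, and hence a polynomial. It is supported on finitely many lines, so it is zero. But by the choice of $V_-$ it is non-zero near $\operatorname{pr}(e)$, a contradiction.
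\end{proof}

The non-convex part of the proof does not use the sign $(-1)^{N-1}$. It applies with any constant weight on $-\calC$.

\end{document}
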